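\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\kp}{\mathbb{K}}
\newcommand{\kb}{\overline{\mathbb{K}}}
\newcommand{\fp}{\mathbb{F}}
\newcommand{\zp}{\mathbb{Z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Card}{Card}

\title[Bivariate factorization in matrix multiplication time]{Convex-dense factorization of bivariate polynomials in matrix multiplication time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a Las Vegas algorithm which reduces the factorization of $F\in\kp[x,y]$ to univariate factorization with $\Ot(V+w^\omega)\subset\Ot(V^{\omega/2})$ operations in $\kp$, where $V$ and $w$ are the volume and the lattice width of the Newton polygon of $F$. The field is arbitrary and no non degeneracy is assumed. In total degree $d$, this lowers the cost from $\Ot(d^3)$ to $\Ot(d^\omega)$. Over infinite fields of positive characteristic, a variant uses a softly linear number of field operations. The proof rests on a compression of the recombination equations into an almost square system, which is built in softly linear time.
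\end{abstract}

\maketitle

\section{Introduction}

The fastest algorithms for factoring a polynomial $F\in\kp[x,y]$ over a field $\kp$ first factor it in $\kp[[x]][y]$, and then group the analytic factors into true factors. Hensel lifting is softly linear, so the cost is that of this recombination. For a dense polynomial of bidegree $(n,d)$ with $d\le n$, Lecerf \cite{L06,L07,L10} obtained $\Oc(nd^\omega)$ operations deterministically and $\Ot(nd^2)$ with randomization, plus univariate factorization. Here $\omega$ is a feasible exponent for matrix multiplication. The second bound has exponent $3/2$ in the input size. To our knowledge it is still the best published one in the worst case, and the main question in the subject is how close to $1$ this exponent can be brought.

\smallskip
In the \emph{convex-dense} setting, the size of $F$ is the volume $V$ of its Newton polygon $N(F)$. Berthomieu and Lecerf \cite{BL} reduce this setting to the dense one, which gives $\Ot(V^{3/2})$. Weimann \cite{W25} gives a deterministic algorithm in $\Ot(Vr_0^{\omega-1})$, where $r_0$ is the minimal lower lattice length of $N(F)$, provided that certain edge polynomials of $F$ are separable. This is softly linear when $r_0$ is bounded, but brings no gain on dense polynomials.

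\smallskip
Lower costs have been reached in special situations. Over finite fields, lifting and recombination is nearly linear on average \cite{GL}. In total degree $d$, recombination costs $\Oc(d^\omega)$ if the adjoint polynomials of the curve are given \cite{W13}. It was proposed in \cite{BLSSW} to keep only $\Oc(d)$ recombination equations by restricting to random lines, but as far as we know this has remained a heuristic (see \cite{L07}). We show here that matrix multiplication time can be reached for all polynomials and all fields.

\subsubsection*{Complexity model.} We count arithmetic operations and equality tests in $\kp$. Drawing an element from a finite subset of $\kp$ has unit cost, and $\Ot()$ hides logarithmic factors. We use freely the softly linear algorithms of \cite{GG} for products, gcds, shifts, remainder trees, evaluation, interpolation and Hensel lifting. We fix $2<\omega\le 3$ such that $s\times s$ matrices can be multiplied with $\Oc(s^\omega)$ operations. Kernels and reduced echelon forms then have the same cost \cite{Sto}. By \cite{OAI,DLSW}, any $\omega>9/4$ is feasible over every field.

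We write $p\ge0$ for the characteristic of $\kp$ and adopt two conventions. If $\kp$ is a small finite field, the univariate factorizations take place in an extension of degree $\Oc(\log V)$. If $p>0$ and inseparable factors occur, we also allow $\Oc(V)$ calls to a routine which decides whether an element of $\kp$ is a $p$-th power and, if so, returns its root. Some such routine is already needed to factor $y^p-a$.

\subsection{Fast convex-dense factorization}
We assume that $N(F)$ is two-dimensional, the other case being univariate. Its \emph{lattice width} $w$ is the least length of the image of $N(F)$ under a nonzero linear form with integer coefficients. One has $w^2=\Oc(V)$. Our main result is:

\begin{thm}\label{thm:main}
Over any field $\kp$, there is a Las Vegas algorithm which computes the irreducible factorization of $F\in\kp[x,y]$ with an expected number of
$$
\Ot(V+w^\omega)\subset\Ot(V^{\omega/2})
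$$
operations in $\kp$, plus univariate factorizations of degree sum $\Oc(V/w)$. The degree sum is $\Oc(w)$ if no factor of $F$ has a segment as Newton polygon.
\end{thm}

The exponent of bivariate factorization thus drops from $3/2$ to $9/8+\varepsilon$, and it would be $1+\varepsilon$ if matrices could be multiplied in almost quadratic time.

\begin{ex}
Let $F$ be dense of total degree $d$, so that $V=d^2/2$ and $w=r_0=d$. Apart from univariate factorization, the costs are:
\begin{itemize}
\item Deterministic algorithms \cite{L06,L10,W25}: $\Ot(d^{\omega+1})$.
\item Probabilistic algorithms \cite{L07,L10}: $\Ot(d^3)$.
\item Theorem \ref{thm:main}: $\Ot(d^\omega)$, hence $\Oc(d^{9/4+\varepsilon})$.
\end{itemize}
\end{ex}

\begin{ex}
Let $F$ be dense of bidegree $(n,d)$ with $n\ge d^{\omega-1}$. Theorem \ref{thm:main} gives the softly linear cost $\Ot(nd)$, against $\Ot(nd^2)$ for \cite{L10}.
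\end{ex}

The bound of \cite{W25} remains better for non degenerate polynomials such that $r_0^{\omega-1}\ll w^\omega/V$.

\subsection{Even faster} In positive characteristic, the Frobenius map can replace fast linear algebra, and the term $w^\omega$ disappears.

\begin{thm}\label{thm:linear}
If $\kp$ is infinite of characteristic $p>0$, the expected cost in Theorem \ref{thm:main} can be replaced by $\Ot(V\log p)$ operations in $\kp$.
\end{thm}

This is optimal up to logarithmic factors. It is a statement about field operations and not about bit complexity, since the algorithm draws its random elements from an exponentially large set. We do not know whether a softly linear bound holds in characteristic zero.

\subsection{Deterministic and absolute variants} The same tools improve two further bounds. The first one should be compared with $\Oc(Vw^{\omega-1})$, which follows from \cite{BL,L10}. The second one should be compared with $\Ot(d^3)$ in \cite{CL}.

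\begin{thm}\label{thm:det}
If $p=0$ or $p\ge216V$, the reduction of Theorem \ref{thm:main} can be done deterministically with $\Ot(Vw)\subset\Ot(V^{3/2})$ operations in $\kp$.
\end{thm}

\begin{cor}\label{cor:abs}
If $p=0$, the number of absolutely irreducible factors of a squarefree $F\in\kp[x,y]$ of total degree $d$ can be computed by a Monte Carlo algorithm with $\Ot(d^{(\omega+3)/2})$ operations in $\kp$ and no univariate factorization.
\end{cor}

\subsection{Fast recombination} Theorem \ref{thm:main} is deduced from a result on dense polynomials. Consider the hypothesis
\begin{equation}\tag{H}
\begin{gathered}
F \text{ is primitive in } y,\qquad \deg_xF\le n,\qquad 1\le\deg_yF=d\le n,\\
F(0,y)\text{ is separable of degree } d.
\end{gathered}
\end{equation}

\begin{thm}\label{thm:rec}
Assume \emph{(H)} and $\Card(\kp)\ge100n^3$. Given the $s$ irreducible factors of $F(0,y)$, a Las Vegas algorithm factors $F$ with an expected number of $\Ot(nd+s^\omega)$ operations in $\kp$.
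\end{thm}

\subsection{Main lines of the proof of Theorem \ref{thm:rec}}
Logarithmic derivatives turn recombination into a linear system \cite{BHKS,BLSSW,L06}. It expresses that a combination of $s$ vectors of power series has a \emph{gap}, that is, no terms in a certain range of degrees. This system has about $snd$ entries, too many to be written down. Forming $s$ independent random combinations of its equations is just as expensive. We proceed as follows.

\smallskip
$\bullet$ We pair the $s$ vectors with a \emph{single} random vector of polynomials, and read $s+1$ consecutive coefficients of each result. This costs $\Ot(nd)$ and gives an $(s+1)\times s$ matrix $M$.

$\bullet$ The rows of $M$ are strongly correlated, and a vector of $\ker M$ need not a priori produce a gap. But $M$ has a nonzero left kernel vector, which we read as a polynomial $P(x)$. The key point is that every vector of $\ker M$ produces a gap \emph{after multiplication by $P$} (Proposition \ref{prop:compress}).

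$\bullet$ The closed form argument of \cite{Rup,Gao,L06} tolerates the extra denominator $P$. This concludes if $p$ is zero or large.

$\bullet$ In small characteristic, we add equations derived from Niederreiter's operator \cite{Nie,L10}. We make them $\kp$-linear and compress them in the same way.

\begin{rem}
The first step is a Toeplitz projection, in the spirit of \cite{KS}. Its analysis uses the classical lemma of Flanders on matrices of maximal rank \cite{Fla}, and amounts to saying that a certain space of matrices is $1$-generic in the sense of \cite{Eis}.
\end{rem}

\subsection{Organisation of the paper} Theorem \ref{thm:rec} is proved in Section \ref{sec:rec}. The other results are derived in Section \ref{sec:app}.

\section{Fast recombination}\label{sec:rec}

Throughout this section, $F$ satisfies (H) and $S\subset\kp$ is a finite set. Random elements are drawn from $S$ uniformly and independently. We write $[x^k]f$ for the coefficient of $x^k$ in $f$.

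\subsection{The recombination problem}
Let $c\in\kp[x]$ be the leading coefficient of $F$ in $y$, so that $c(0)\ne0$. Consider the irreducible factorizations
$$
F=F_1\cdots F_\rho\in\kp[x,y],\qquad F=c\,\F_1\cdots\F_s\in\kp[[x]][y],
$$
where the $\F_i$ are the monic lifts of the factors of $F(0,y)$. If $c_j$ is the leading coefficient of $F_j$, then $F_j=c_j\prod_i\F_i^{v_{ji}}$. The vectors $v_j\in\{0,1\}^s$ are the indicator vectors of a partition of $\{1,\dots,s\}$, which we call the \emph{true partition}. Up to order, they form the reduced echelon basis of
$$
W:=\langle v_1,\dots,v_\rho\rangle\subset\kb^{\,s}.
$$
All spans and kernels are taken over $\kb$, although all computations take place in $\kp$. The next lemma will certify our outputs.

\begin{lem}\label{lem:cert}
Suppose given the $\F_i$ modulo $x^{n+1}$ and a partition of $\{1,\dots,s\}$ into at least $\rho$ nonempty sets. With $\Ot(nd)$ operations, we can either return the irreducible factorization of $F$ or report a failure. No failure occurs for the true partition.
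\end{lem}

\begin{proof}
For each set $I$, compute the primitive part of $c\prod_{i\in I}\F_i \bmod x^{n+1}$. Check that the $x$-degrees of these polynomials sum to at most $n$, and then that their product is $F$ up to a constant. If so, $F$ is a product of at least $\rho$ non constant polynomials, which must be irreducible. For the true partition, $c\prod_{i\in I}\F_i=(c/c_j)F_j$ has $x$-degree at most $n$, so the test succeeds.
\end{proof}

Let $\Phi=cF$. For $1\le i\le s$ and $\mu\in\kb^{\,s}$, we set
$$
G_i=\Phi\,\frac{\partial_y\F_i}{\F_i},\qquad H_i=\Phi\,\frac{\partial_x\F_i}{\F_i},\qquad G_\mu=\sum_i\mu_iG_i,\qquad H_\mu=\sum_i\mu_iH_i.
$$
These are elements of $\kb[[x]][y]$ of $y$-degree less than $d$. For $\mu=v_j$, they equal $c(F/F_j)\partial_yF_j$ and $c(F/F_j)\partial_xF_j-(c/c_j)c_j'F$. Hence
\begin{equation}\label{eq:W}
\mu\in W\ \Longrightarrow\ G_\mu,H_\mu \text{ are polynomials of $x$-degree at most } 2n.
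\end{equation}
We denote by $y_1,\dots,y_d\in\kb[[x]]$ the roots of $F$, and by $i(k)$ the index such that $\F_{i(k)}(y_k)=0$.

For $\theta=(\theta_0,\dots,\theta_{d-1})\in\kp[x]^d$ and $G=\sum_{t<d}g_t(x)y^t$, let $\langle\theta,G\rangle=\sum_t\theta_tg_t$. We cannot afford to compute all the $G_i$, but we can compute all their pairings with one $\theta$.

\begin{lem}\label{lem:pair}
Let $L\ge n$ and suppose that the $\F_i$ are known modulo $x^{L+1}$. Each of the following can be computed modulo $x^L$ with $\Ot(dL)$ operations:
\begin{enumerate}
\item $G_\mu$ and $H_\mu$, for a given $\mu\in\kp^s$;
\item the $2s$ series $\langle\theta,G_i\rangle$ and $\langle\theta,H_i\rangle$, for a given $\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), add the $s$ fractions along a binary tree. For (2), let $\Theta$ be the polynomial part in $y$ of $\Phi\sum_t\theta_ty^{-t-1}$. The coefficient of $y^t$ in $\Phi/(y-y_k)$ is the value at $y_k$ of the polynomial part of $\Phi y^{-t-1}$. Thus
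\begin{equation}\label{eq:Theta}
\langle\theta,\Phi/(y-y_k)\rangle=\Theta(y_k).
\end{equation}
Let $d_i=\deg_y\F_i$ and let $R\in\kp[[x]][y]$ have degree less than $d_i$. Partial fractions give
$$
\Big\langle\theta,\Phi\frac{R}{\F_i}\Big\rangle=\sum_{i(k)=i}\frac{\Theta(y_k)R(y_k)}{\partial_y\F_i(y_k)}=[y^{d_i-1}]\,(\Theta R\bmod\F_i).
$$
So it suffices to compute $\Theta$, to reduce it modulo the monic polynomials $\F_i$ with a remainder tree, and to do two modular products for each $i$. This takes $\Ot(d)$ operations in $\kp[x]/(x^L)$.
\end{proof}

\subsection{Residues and recombinations}
We fix a polynomial $P\in\kp[x]$ and two integers $D,N$ such that
$$
P(0)\ne0,\qquad D\ge2n+\deg P,\qquad N\ge2D+2.
$$
Let $\Psi=P\Phi$. It has $x$-degree at most $D$, and each $\Psi_y(y_k)$ is a unit of $\kb[[x]]$.

\begin{defi}
We denote by $Z=Z(P,D,N)$ the space of all $\mu\in\kb^{\,s}$ such that
$$
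[x^k](PG_\mu)=[x^k](PH_\mu)=0\qquad\text{for } D<k<N.
$$
For $\mu\in Z$, we let $B_\mu$ and $A_\mu$ be the remainders of $PG_\mu$ and $PH_\mu$ modulo $x^{N}$. They have $x$-degree at most $D$. We set
$$
f_k(\mu)=\frac{B_\mu(y_k)}{\Psi_y(y_k)}\in\kb[[x]],\qquad\sigma(\mu)=\min_k\ \ord_x\big(f_k(\mu)-\mu_{i(k)}\big).
$$
\end{defi}

The space $Z$ is defined over $\kp$, and it contains $W$ by \eqref{eq:W}. The $f_k(\mu)$ are the residues of $B_\mu/\Psi$.

\begin{lem}\label{lem:closed}
Let $\mu\in Z$.
\begin{enumerate}
\item We have $\sigma(\mu)\ge N$, and $f_k(\mu)'=0$ for all $k$.
\item If $\mu\in\kp^s$ and $\sigma(\mu)>2dD$, then $\mu\in W$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $A,B,f_k$ for short.

(1) The first claim follows from $PG_\mu(y_k)=\mu_{i(k)}\Psi_y(y_k)$. By definition of $G_\mu$ and $H_\mu$, we have $\partial_x(PG_\mu/\Psi)=\partial_y(PH_\mu/\Psi)$. Therefore the polynomial
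$$
\Psi^2\big(\partial_x(B/\Psi)-\partial_y(A/\Psi)\big)=B_x\Psi-B\Psi_x-A_y\Psi+A\Psi_y
$$
vanishes modulo $x^{N-1}$. Its $x$-degree is at most $2D<N-1$, so it is zero. Now $B/\Psi=\sum_kf_k/(y-y_k)$, so the residue of $\partial_x(B/\Psi)$ at $y_k$ is $f_k'$. The residues of $\partial_y(A/\Psi)$ are zero. Hence $f_k'=0$.

(2) Let $y_k$ be a root of $F_j$ and let $E=B-\mu_{i(k)}\Psi_y\in\kp[x,y]$. The resultant in $y$ of $F_j$ and $E$, with $E$ given the formal degree $d-1$, has degree at most $(d-1)n+dD\le2dD$. It belongs to the ideal $(F_j,E)$. Substituting $y=y_k$ shows that its $x$-adic order is at least $\sigma(\mu)$, so it is zero. As $F_j$ is irreducible, it divides $E$. Thus $f_{k'}=\mu_{i(k)}$ for every root $y_{k'}$ of $F_j$, and setting $x=0$ gives $\mu_{i(k')}=\mu_{i(k)}$. So $\mu$ is constant on each set of the true partition.
\end{proof}

\begin{cor}\label{cor:large}
If $p=0$ or $p>2dD$, then $Z=W$.
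\end{cor}

\begin{proof}
Let $\mu\in Z\cap\kp^s$. The series $f_k(\mu)$ has constant term $\mu_{i(k)}$ and zero derivative. So $\sigma(\mu)=\infty$ if $p=0$, and $\sigma(\mu)\ge p$ otherwise. Thus $\mu\in W$ by Lemma \ref{lem:closed}. We conclude since $Z$ is defined over $\kp$.
\end{proof}

\subsection{Computing equations for $W$}
We first recall the lemma of Flanders \cite{Fla}, in a probabilistic form.

\begin{lem}\label{lem:rank}
Let $M_1,\dots,M_h$ be matrices over $\kb$ of the same size, with at most $s$ columns. Let $M=\sum_t z_tM_t$, where the $z_t$ are drawn at random from a finite set $S'\subset\kb$. With probability at least $1-s/\Card(S')$, we have $u^{T}M_tv=0$ for all $t$ and all $u,v$ such that $u^TM=0$ and $Mv=0$.
\end{lem}

\begin{proof}
Let $r\le s$ be the maximal rank in the $\kb$-span of the $M_t$. By the Schwartz--Zippel lemma, $M$ has rank $r$ with the stated probability. Choose then bases in which $M=\left(\begin{smallmatrix}I_r&0\\0&0\end{smallmatrix}\right)$. For $a,b>r$, the minor of $M+zM_t$ with rows $1,\dots,r,a$ and columns $1,\dots,r,b$ vanishes for all $z\in\kb$. Its coefficient of $z$ is the entry $(a,b)$ of $M_t$, which is therefore zero.
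\end{proof}

Until the end of Section \ref{sec:rec}, we take
\begin{equation}\label{eq:param}
D=2n+s,\qquad N=2D+s+2,\qquad b=N+s-1.
\end{equation}
These integers are in $\Oc(n)$. Let $\theta,\eta\in\kp[x]^d$ have entries of degree less than $b-D$, with random coefficients. We define an $(s+1)\times s$ matrix $M$ by
\begin{equation}\label{eq:M}
M_{j,i}=[x^{b-j}]\big(\langle\theta,G_i\rangle+\langle\eta,H_i\rangle\big),\qquad0\le j\le s,\quad1\le i\le s.
\end{equation}
It has a nonzero left kernel vector $(P_0,\dots,P_s)\in\kp^{s+1}$. We write
$$
\sum_jP_jx^j=x^aP(x),\qquad P(0)\ne0.
$$
Then $\deg P\le s$, so $Z(P,D,N)$ is defined.

\begin{prop}\label{prop:compress}
We can compute $M$ and $P$ with $\Ot(nd+s^\omega)$ operations. We always have $W\subset\ker M$. With probability at least $1-s/\Card(S)$, we have
$$
\ker M\subset Z(P,D,N).
$$
\end{prop}

\begin{proof}
The cost follows from Hensel lifting to precision $b+2$ and Lemma \ref{lem:pair}. If $\mu\in W$, then $\langle\theta,G_\mu\rangle+\langle\eta,H_\mu\rangle$ has degree less than $b-D+2n=b-s$ by \eqref{eq:W}. Hence $M\mu=0$.

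The matrix $M$ depends linearly on the coefficients of $\theta$ and $\eta$. For any $Q=\sum_{j\le s}Q_jx^j$ and any $\mu$, we have
$$
(Q_0,\dots,Q_s)\,M\,\mu=[x^b]\big(\langle\theta,QG_\mu\rangle+\langle\eta,QH_\mu\rangle\big).
$$
In this expression, the coefficient of $x^k$ in $\theta_t$ is multiplied by $[x^{b-k}y^t](QG_\mu)$, and similarly for $\eta$ and $H_\mu$. Here $0\le k<b-D$ and $0\le t<d$.

Assume that the conclusion of Lemma \ref{lem:rank} holds, and take $Q=x^aP$ and $\mu\in\ker M$. Then all these multipliers vanish. In other words, $x^aPG_\mu$ and $x^aPH_\mu$ have no term of $x$-degree in $(D,b]$. So $PG_\mu$ and $PH_\mu$ have no term of $x$-degree in $(D-a,b-a]$. This interval contains all integers of $(D,N)$, because $0\le a\le s$.
\end{proof}

By Corollary \ref{cor:large}, this solves the recombination problem when $p=0$ or $p>2dD$.

\subsection{Small characteristic}
We assume here that $p>0$. For a vector or a matrix $X$, we denote by $X^{(p)}$ its entrywise $p$-th power. For a subspace $U\subset\kb^{\,s}$, the set $U^{(p)}=\{\mu^{(p)},\,\mu\in U\}$ is again a subspace, and $(\ker X)^{(p)}=\ker X^{(p)}$.

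The next two lemmas hold for any $P,D,N$ as in the definition of $Z$. We say that $\xi\in\kp$ is \emph{admissible} if $\Psi(\xi,y)$ is separable of degree $d$. A non admissible value is a root of $P$ or of the resultant in $y$ of $F$ and $F_y$, so there are at most $2nd+\deg P$ of them. If $\xi$ is admissible, $\beta\in\kb$ is a root of $F(\xi,y)$ and $\mu\in Z$, we let
$$
f_{\xi,\beta}(\mu)=B_\mu(\xi,\beta)/\Psi_y(\xi,\beta).
$$
For $\nu\in Z\cap Z^{(p)}$, written $\nu=\mu^{(p)}$ with $\mu\in Z$, we define
$$
\delta_{\xi,\beta}(\nu)=f_{\xi,\beta}(\nu)-f_{\xi,\beta}(\mu)^p.
$$
This is a $\kb$-linear function of $\nu$. It vanishes on $W$, because $v_j^{(p)}=v_j$ and $f_{\xi,\beta}(v_j)\in\{0,1\}$.

\begin{lem}\label{lem:cartier}
Let $\nu=\mu^{(p)}$ with $\mu,\nu\in Z$. Suppose that there are $D+1$ admissible values $\xi$ for which $\delta_{\xi,\beta}(\nu)=0$ for all $\beta$. Then $\sigma(\nu)=p\,\sigma(\mu)$.
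\end{lem}

\begin{proof}
By Lemma \ref{lem:closed}, we have $f_k(\nu)=h_k^p$ for some $h_k\in\kb[[x]]$. Let $C=\Psi\sum_kh_k/(y-y_k)\in\kb[[x]][y]$. By Wilson's theorem, $-\partial_y^{p-1}(y-z)^{-1}=(y-z)^{-p}$. Hence
\begin{equation}\label{eq:cartier}
C^p=-\Psi^p\,\partial_y^{p-1}(B_\nu/\Psi)=-\partial_y^{p-1}(B_\nu\Psi^{p-1}).
\end{equation}
The right hand side is a polynomial of $x$-degree at most $pD$. So $C$ is a polynomial of $x$-degree at most $D$. Specializing \eqref{eq:cartier} at one of the given values $\xi$, we get
$$
\Big(\frac{C(\xi,y)}{\Psi(\xi,y)}\Big)^p=\sum_\beta\frac{f_{\xi,\beta}(\nu)}{(y-\beta)^p}=\sum_\beta\frac{f_{\xi,\beta}(\mu)^p}{(y-\beta)^p}=\Big(\frac{B_\mu(\xi,y)}{\Psi(\xi,y)}\Big)^p.
$$
Thus $C$ and $B_\mu$ agree at $D+1$ values of $x$, and $C=B_\mu$. It follows that $h_k=f_k(\mu)$, whence $f_k(\nu)-\nu_{i(k)}=(f_k(\mu)-\mu_{i(k)})^p$.
\end{proof}

\begin{lem}\label{lem:Delta}
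Let $\xi_1,\dots,\xi_m$ be distinct admissible values, with $m+D\le N$. Let $\lambda_l=\sum_{t<d}\lambda_{l,t}y^t\in\kp[y]$ for $1\le l\le m$. With $\Ot(dN\log p)$ operations, we can compute an $m\times s$ matrix $\Delta$ over $\kp$ such that, for all $\nu\in Z\cap Z^{(p)}$,
\begin{equation}\label{eq:Delta}
(\Delta\nu)_l=\sum_{t<d}\lambda_{l,t}^p\sum_\beta\beta^{pt}\,\delta_{\xi_l,\beta}(\nu).
\end{equation}
Here $\beta$ runs over the roots of $F(\xi_l,y)$.
\end{lem}

\begin{proof}
We first build a matrix $T$ such that
\begin{equation}\label{eq:T}
(T\mu)_l=\sum_\beta\lambda_l(\beta)f_{\xi_l,\beta}(\mu)\qquad\text{for all }\mu\in Z.
\end{equation}
The coefficient of $y^{-t-1}$ in the expansion of $\lambda_l/\Psi(\xi_l,y)$ at infinity is equal to $\sum_\beta\lambda_l(\beta)\beta^t/\Psi_y(\xi_l,\beta)$. We compute these coefficients for all $t<d$ and all $l$. We then interpolate polynomials $\vartheta_t$ of degree less than $m$ which take these values at the $\xi_l$. The right hand side of \eqref{eq:T} is the value at $\xi_l$ of $\langle\vartheta,B_\mu\rangle$. This polynomial has degree less than $m+D\le N$, so it equals $P\langle\vartheta,G_\mu\rangle\bmod x^N$. We may thus take for $T_{l,i}$ the value at $\xi_l$ of $P\langle\vartheta,G_i\rangle\bmod x^N$. By Lemma \ref{lem:pair} and multipoint evaluation, all this costs $\Ot(dN)$.

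Let $T'$ be built in the same way from the polynomials $\lambda_l^p\bmod F(\xi_l,y)$, and let $\Delta=T'-T^{(p)}$. If $\nu=\mu^{(p)}$, then $T^{(p)}\nu=(T\mu)^{(p)}$. So $(\Delta\nu)_l=\sum_\beta\lambda_l(\beta)^p\delta_{\xi_l,\beta}(\nu)$, which is \eqref{eq:Delta}.
\end{proof}

Since the $\beta^p$ are distinct, the Vandermonde determinant shows that
\begin{equation}\label{eq:vdm}
\sum_\beta\beta^{pt}\delta_{\xi_l,\beta}(\nu)=0\ \text{ for all }t<d\quad\Longleftrightarrow\quad\delta_{\xi_l,\beta}(\nu)=0\ \text{ for all }\beta.
\end{equation}

We now return to the parameters \eqref{eq:param} and to $M$ and $P$ as above. We take $m=D+s+1$ distinct admissible values and random coefficients $\lambda_{l,t}$. Let $M'$ be the product of the $(s+1)\times m$ matrix $(\xi_l^j)_{0\le j\le s,\,1\le l\le m}$ by $\Delta$. Define
$$
U_1=\ker M\cap\ker M^{(p)}\cap\ker M',\qquad U_{e+1}=U_e\cap U_e^{(p)}.
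$$

\begin{prop}\label{prop:small}
Assume $0<p\le2dD$, and let $e\ge1$ be minimal such that $p^e\ge d$. We can compute $U_e$ with $\Ot(nd+s^\omega)$ operations, and we always have $W\subset U_e$. If $\ker M\subset Z$, then $U_e=W$ with probability at least $1-s/\Card(S)$.
\end{prop}

\begin{proof}
Here $\log p=\Oc(\log n)$, so $\Delta$ costs $\Ot(nd)$. The $i$-th column of $M'$ consists of the first $s+1$ coefficients of the series $\sum_l\Delta_{l,i}/(1-\xi_lz)$, so $M'$ costs $\Ot(ms)$. The space $U_e$ is the kernel of a matrix over $\kp$ with $\Oc(es)$ rows, obtained by stacking $M$, $M^{(p)}$, $M'$ and their successive entrywise $p$-th powers. This proves the cost. The $v_j$ have entries in $\{0,1\}$ and are killed by $M$ and $\Delta$, so $W\subset U_e$.

Assume $\ker M\subset Z$ and let $U=\ker M\cap\ker M^{(p)}\subset Z\cap Z^{(p)}$. By \eqref{eq:Delta}, for $Q=\sum_{j\le s}Q_jx^j$ and $\nu\in U$, we have
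$$
(Q_0,\dots,Q_s)\,M'\,\nu=\sum_{l,t}\lambda_{l,t}^p\;Q(\xi_l)\sum_\beta\beta^{pt}\delta_{\xi_l,\beta}(\nu).
$$
So the restriction of $M'$ to $U$ depends linearly on the $\lambda_{l,t}^p$, which are uniform in a set of cardinality $\Card(S)$. We apply Lemma \ref{lem:rank} to this restriction, whose kernel is $U_1$ and whose left kernel contains some $Q\ne0$. With the stated probability, $Q(\xi_l)\sum_\beta\beta^{pt}\delta_{\xi_l,\beta}(\nu)=0$ for all $l,t$ and all $\nu\in U_1$. At least $m-s=D+1$ of the $\xi_l$ are not roots of $Q$. By \eqref{eq:vdm} and Lemma \ref{lem:cartier}, we get
$$
\sigma(\nu)=p\,\sigma(\mu)\qquad\text{whenever }\nu=\mu^{(p)}\in U_1.
$$
Since $\sigma\ge N$ on $Z$, it follows by induction that $\sigma\ge p^jN$ on $U_j$ for all $j\ge1$. In particular $\sigma>2dD$ on $U_e$. As $U_e$ is defined over $\kp$, Lemma \ref{lem:closed} gives $U_e=W$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rec}}
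We take $\Card(S)=100n^3$ and run the following algorithm.

\medskip
\noindent\textbf{Algorithm} \texttt{Recombination}.

\noindent\textbf{Input:} $F$ satisfying (H), and the irreducible factors of $F(0,y)$.

\noindent\textbf{Output:} the irreducible factors of $F$.
\begin{enumerate}[\ \ 1.]
\item Compute $\F_1,\dots,\F_s$ modulo $x^{b+2}$.
\item Draw $\theta,\eta$, and compute $M$ and $P$.
\item If $p=0$ or $p>2dD$, let $U=\ker M$ and go to step 6.
\item Draw $\xi_1,\dots,\xi_m$. If they are not distinct and admissible, go to step 2.
\item Draw the $\lambda_{l,t}$, and let $U=U_e$ as in Proposition \ref{prop:small}.
\item If the reduced echelon basis of $U$ does not consist of the indicator vectors of a partition, go to step 2.
\item Apply Lemma \ref{lem:cert} to this partition. Return the factorization, or go to step 2 in case of failure.
\end{enumerate}

\medskip
We always have $W\subset U$, so the partition at step 7 has at least $\rho$ sets and the output is correct. One pass costs $\Ot(nd+s^\omega)$, and it succeeds if $U=W$. Since $m\le5n$, step 4 fails with probability at most
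$$
m(2nd+s+m)/\Card(S)\le40n^3/\Card(S).
$$
By Corollary \ref{cor:large} and Propositions \ref{prop:compress} and \ref{prop:small}, the other causes of failure have total probability at most $2s/\Card(S)$. So the expected number of passes is less than $2$. \hfill$\square$

\section{Application to convex-dense bivariate factorization}\label{sec:app}

\subsection{Reduction to hypothesis (H)}\label{ssec:red}
We use two known results.

\smallskip
$\bullet$ If $N(F)$ contains $\pi$ lattice points, one can compute an affine automorphism of $\zp^2$ which maps $N(F)$ into a rectangle $[0,n]\times[0,d]$ with $(n+1)(d+1)\le9\pi$ \cite{BL}. This takes softly linear time and no operation in $\kp$.

$\bullet$ Let $F$ be primitive in $y$, of bidegree at most $(n,d)$. Its separable decomposition expresses it, up to a constant, as $\prod_jR_j(x,y^{q_j})^{m_j}$. Here the $R_j$ are primitive and separable in $y$, the $R_j(x,y^{q_j})$ are pairwise coprime, and $q_j$ is $1$ or a power of $p$. By \cite{L08}, it can be computed deterministically with $\Ot(nd^2)$ operations if $\Card(\kp)>n(2d+1)$. It can be computed with an expected number of $\Ot(nd)$ operations if $\Card(\kp)$ exceeds a constant times $nd$.

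\smallskip
An affine automorphism of the exponents preserves $V$ and $w$, and it preserves factorizations up to monomials. Pick's formula gives $\pi\le2V+2\le6V$. So we may assume that $F$ has bidegree $(n,d)$, with $d\le n$ and $nd<54V$.

\begin{lem}\label{lem:width}
We then have $w\le d\le54w$, $n\le54V/w$ and $w^2\le54V$.
\end{lem}

\begin{proof}
Clearly $w\le d$, and the last two claims follow. The polygon lies in a strip $\gamma\le\alpha_1i+\alpha_2j\le\gamma+w$ with $(\alpha_1,\alpha_2)\in\zp^2$ nonzero. So the lines parallel to one of the axes meet it in segments of length at most $w$, while the other coordinate ranges in $[0,n]$. Hence $V\le wn$, and $nd\le54wn$.
\end{proof}

We now remove the content of $F$, which is a polynomial in $x$ of degree at most $n$, and we compute the separable decomposition of the primitive part. Let $d_j=\deg_yR_j$, so that $\sum_jd_j\le d$. The polynomial $R_j(x+\xi,y)$ satisfies (H), with $d_j$ in place of $d$, for all $\xi$ outside a set of fewer than $2nd_j$ values. A suitable $\xi$ is found at random with an expected number of $\Ot(nd_j)$ operations. It can also be found deterministically with $\Ot(nd_j^2)$ operations, by evaluating $R_j$ at $2nd_j$ points.

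It remains to factor $g(x,y^q)$, where $g$ is an irreducible factor of $R_j$ and $q=q_j>1$. Scale $g$ so that one of its coefficients is $1$. If $g\notin\kp^p[x^p,y]$, then the monic associate of $g$ is not in $\kp(x)^p[y]$, and it is classical that $g(x,y^q)$ is irreducible. Otherwise $g(x,y^q)=h(x,y^{q/p})^p$, where $h$ is irreducible and is obtained by taking $p$-th roots of the coefficients of $g$ in $\kp[x]$. We then repeat with $h$. In total, this needs $\Oc(nd)$ calls to the $p$-th root routine.

\subsection{Proof of Theorem \ref{thm:main}}
Assume first that $\kp$ has more than $Cn^3$ elements, for a large enough absolute constant $C$. We apply the reductions above, factor the content and the polynomials $R_j(\xi,y)$, and apply Theorem \ref{thm:rec} to each shifted $R_j$. By Lemma \ref{lem:width}, the expected cost is
$$
\Ot(nd)+\sum_j\Ot(nd_j+d_j^\omega)\subset\Ot(nd+d^\omega)\subset\Ot(V+w^\omega).
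$$
The univariate factorizations have degree sum at most $n+d=\Oc(V/w)$. If no factor of $F$ has a segment as Newton polygon, the content is a monomial and this sum is at most $d=\Oc(w)$.

If $\kp$ is a smaller finite field, we factor $F$ over an extension of degree $\Oc(\log V)$. We scale the factors so that their lexicographically leading coefficient is $1$, and we multiply together the factors of each Galois orbit. This changes the cost by logarithmic factors only. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:linear}}
By Section \ref{ssec:red}, it suffices to replace the cost in Theorem \ref{thm:rec} by $\Ot(nd\log p)$. We take
$$
P=1,\qquad D=2n,\qquad N=2D+2,\qquad m=D+1,\qquad\Card(S)=100n^3p^s.
$$
The idea is that a single equation determines $W\cap\fp_p^s$, and that it can be solved with $\Oc(s^2\log p)$ operations.

Draw distinct admissible values $\xi_1,\dots,\xi_m$ and random $\lambda_{l,t}$, and compute $\Delta$ by Lemma \ref{lem:Delta}. Draw $\theta,\eta\in\kp[x]^d$ with entries of degree less than $N-1-D$. Let $u\in\kp^s$ be the row vector
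$$
u_i=[x^{N-1}]\big(\langle\theta,G_i\rangle+\langle\eta,H_i\rangle\big)+\sum_l\Delta_{l,i}.
$$
It costs $\Ot(nd\log p)$, and it vanishes on $W$.

\begin{lem}\label{lem:one}
With probability at least $1-p^s/\Card(S)$, every $\mu\in\fp_p^s$ such that $u\mu=0$ belongs to $W$.
\end{lem}

\begin{proof}
Fix $\mu\in\fp_p^s\setminus W$. If $\mu\notin Z$, then $u\mu$ is a non constant affine function of the coefficients of $\theta$ and $\eta$. Suppose now $\mu\in Z$. As $\mu=\mu^{(p)}$, the value $u\mu=\sum_l(\Delta\mu)_l$ is a linear form in the $\lambda_{l,t}^p$, by \eqref{eq:Delta}. If this form were zero, \eqref{eq:vdm} and Lemma \ref{lem:cartier} would give $\sigma(\mu)=p\,\sigma(\mu)$. Then $\sigma(\mu)=\infty$, and $\mu\in W$ by Lemma \ref{lem:closed}, a contradiction. In both cases, $u\mu=0$ has probability at most $1/\Card(S)$. We conclude by summing over $\mu$.
\end{proof}

We now use Ore's construction of additive polynomials \cite{Ore}. Let $u^{[0]}=u$. As long as $u^{[j]}\ne0$, let $\gamma$ be its first nonzero entry, and get $u^{[j+1]}$ by applying
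$$
z\longmapsto z^p-\gamma^{p-1}z
$$
to all entries of $u^{[j]}$. This map is $\fp_p$-linear with kernel $\fp_p\gamma$. So the $\fp_p$-dimension of the span of the entries drops by exactly one at each step, and the position of the first nonzero entry increases.

With $\Oc(s^2\log p)$ operations, we thus get an echelon matrix whose rank $r$ is the $\fp_p$-dimension of the span of the $u_i$. By $\fp_p$-linearity, its rows vanish on the $v_j$. Its kernel $U$ therefore contains $W$, and $s-r\ge\rho$. In the event of Lemma \ref{lem:one}, we have $r=s-\rho$ and $U=W$.

We give random values to the free coordinates and get a vector of $U$ by back substitution. We then group the indices according to the values of this vector. This costs $\Oc(s^2)$. If $U=W$, there is one free coordinate in each set of the true partition, so we find this partition with probability at least $1-s^2/\Card(S)$. If we get exactly $s-r$ sets, we apply Lemma \ref{lem:cert}. Otherwise, or in case of failure, we start again.

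The output is always correct, and each pass succeeds with probability at least $1/2$. Since $s^2\le nd$, a pass costs $\Ot(nd\log p)$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:det}}
Here $p=0$ or $p>4nd$. All the $q_j$ are equal to $1$, and the reductions of Section \ref{ssec:red} are deterministic, with cost $\Ot(nd^2)\subset\Ot(Vw)$. So we may assume (H).

Take $P=1$, $D=2n$ and $N=2D+2$. By Corollary \ref{cor:large}, $W$ is the kernel of the map $\Gamma$ which sends $\mu$ to the coefficients of $G_\mu$ and $H_\mu$ of $x$-degree in $(D,N)$. By Lemma \ref{lem:pair}, we can compute $\Gamma\mu$ with $\Ot(nd)$ operations. Taking for $\theta$ a unit vector, we can compute any single row of $\Gamma$ with the same cost. We let residuals select the useful rows, as in \cite{MS}.

We maintain two lists $X\subset W$ and $Y$, which together form a basis of a space containing $W$. At first, $X$ is empty and $Y$ is the canonical basis. At each step, we remove a vector $\mu$ from $Y$ and compute $\Gamma\mu$. If it is zero, we add $\mu$ to $X$. Otherwise, we compute a row $\gamma$ of $\Gamma$ such that $\gamma\mu\ne0$, and we replace each $\nu\in Y$ by $\nu-(\gamma\nu/\gamma\mu)\mu$. This intersects the current space with $\ker\gamma$, which contains $W$.

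After $s$ steps, $Y$ is empty and $X$ is a basis of $W$. We put it in reduced echelon form and apply Lemma \ref{lem:cert}. The total cost is $\Ot(snd+s^3)\subset\Ot(nd^2)$. \hfill$\square$

\subsection{Proof of Corollary \ref{cor:abs}}
The content of $F$ contributes its degree to the count. After removing it and shifting $x$, we may assume (H), where $n$ bounds the total degree and $d$ now denotes the degree in $y$.

We apply Section \ref{sec:rec} over the field $\kb$, with $S\subset\kp$. Then $s=d$ and $\F_k=y-y_k$. By Proposition \ref{prop:compress} and Corollary \ref{cor:large}, the number of absolute factors is $d-\operatorname{rank}M$ with probability at least $1-d/\Card(S)$.

As in \cite{CL}, we avoid $\kb$ by working in $\mathbb A=\kp[z]/(F(0,z))$. Let $\phi\in\mathbb A[[x]]$ be the root of $F$ such that $\phi(0)=z$. Let $\Theta_1,\Theta_2$ be the polynomials attached to $\theta,\eta$ in the proof of Lemma \ref{lem:pair}. By \eqref{eq:Theta}, the entry $M_{j,k}$ is the value at $z=y_k(0)$ of
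$$
a_j=[x^{b-j}]\big(\Theta_1(\phi)-\phi'\,\Theta_2(\phi)\big)\in\mathbb A.
$$
So the rank of $M$ is the dimension of the $\kp$-span of $a_0,\dots,a_d$, which costs $\Oc(d^\omega)$ once the $a_j$ are known.

Computing $\phi$ by Newton iteration, and then the $a_j$, takes $\Oc(\log n)$ modular compositions in degree $d$ over the ring $\kp[x]/(x^{b+2})$. By the algorithm of Brent and Kung \cite{BK}, each of them takes $\Ot(d^{(\omega+1)/2})$ operations in this ring. The total cost is $\Ot(nd^{(\omega+1)/2})\subset\Ot(n^{(\omega+3)/2})$. \hfill$\square$

\end{document}
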